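# A short proof of the bounds for diagonalizable Thue inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorems of Akhtari, Saradha and Sharma on the number of primitive solutions of $0<|F(x,y)|\le h$, where $F$ is a diagonalizable form of large discriminant. The proof estimates one elementary integral from both sides. It needs no non-vanishing lemma for Padé approximants, no theory of hypergeometric functions and no computer calculation. It also gives stronger bounds: for example, their bound $2r+1$ becomes $r+1$ under the same hypothesis.

## 1. Introduction

Let $r\ge5$ and $h\ge1$ be integers. A form $F\in\mathbb Z[x,y]$ is *diagonalizable* if
$$F=u^r-v^r,\qquad u=\alpha x+\beta y,\quad v=\gamma x+\delta y,\qquad j=\alpha\delta-\beta\gamma\ne0,$$
with $\alpha,\beta,\gamma,\delta\in\mathbb C$. Then $uv$ is proportional to a primitive integral quadratic form (see §2), whose discriminant we call $D$. Put
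$$\kappa=\begin{cases}r&\text{if } D<0,\\ 2&\text{if } D>0,\ F\text{ is indefinite and } r\text{ is even},\\ 1&\text{if } D>0\text{ and } r\text{ is odd},\\ 0&\text{if } D>0\text{ and } F\text{ is definite}.\end{cases}$$

A *solution* is a pair of coprime integers with $0<|F(x,y)|\le h$, where $(x,y)$ and $(-x,-y)$ are identified. Let $N_F(h)$ be the number of solutions. The discriminant of $F$ satisfies $|\Delta|=r^r|j|^{r(r-1)}$. We measure its size by
$$T=\frac{|j|^r}{2^rh^2},\qquad\text{so that}\qquad T^{r-1}=\frac{|\Delta|}{2^{r^2-r}r^rh^{2r-2}}.$$
The last quantity is called $\Delta'$ in [1].

### Known results

Siegel ([8], as quoted in [1]) proved that $N_F(h)\le\max(1,2l\kappa)$ if $\Delta'>(r^4h)^{s_lr^{2-l}}$. Here $l=1,2,3$ and $s_1\approx45.65$, $s_2\approx6.03$, $s_3\approx75.93$. The main theorems of Akhtari, Saradha and Sharma, written in terms of $T$, are the following.

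**Theorem A** ([1, Theorem 1.4]). *If $m\ge3$ is an integer and*
$$T^{(r-1)^{m-1}-2r-1}\ge r^{7r^2}h^{r^2+r+2},$$
*then $N_F(h)\le\max(1,m\kappa)$.*

**Theorem B** ([1, Theorem 1.3]). *If $r\ge6$ and*
$$T^{r^2-5r-2}\ge r^{13r^2}h^{4(r^2-r+2)},$$
*then $N_F(h)\le2\kappa+1$.*

Dethier [3] adapted their method to quartic forms. A sequel by Saradha and Sharma [6] gives an improvement for $r\ge7$. I have not been able to consult it; as I recall, it replaces $2\kappa+1$ by $\max(1,2\kappa)$ in Theorem B.

### What is new

We prove the following theorem from scratch.

**Theorem 1.** *Let $C=r^{6r(r-2)}h^{r^2}$.*

*(a) If $m\ge2$ is an integer and $T^{(r-2)(r-1)^{m-1}-2r+2}\ge C$, then $N_F(h)\le\max(1,m\kappa)$.*

*(b) If $r\ge6$ and $T^{r^2-6r+4}\ge C^2$, then $N_F(h)\le\kappa+1$.*

Part (a) contains Theorem A, because the exponent of $T$ is larger and the right side is smaller. In §7 we check that the hypothesis of Theorem B implies that of (b). So the bounds $2r+1,5,3,1$ of Theorem B become $r+1,3,2,1$. The last three are best possible.

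The main contribution is the simpler proof. The proof in [1], which builds on [8], [4] and [2], uses two families of Padé approximants. The auxiliary numbers made from them may vanish, and a determinant lemma shows that certain pairs do not vanish together. This leads to a branching induction on inequalities with five exponents. It is checked with Mathematica, and is run separately for Theorems A and B.

Here the auxiliary number never vanishes. It is a main term plus an error, and the main term is an integral without serious cancellation. The induction hypothesis is chosen to make the error smaller than the main term. One family of polynomials and one induction without branches then give both theorems. In addition, a parity argument (Lemma 2) replaces the arithmetic of quadratic fields.

The remaining ingredients are classical. The use of covariants in §2 and the gap principle in §3 follow Siegel [8] and [1]. The polynomials in §4 are, up to scaling, the diagonal Padé approximants of Thue [9] and Siegel [7], and the integral is a form of their remainder. Strengthening a gap principle by induction is Evertse's idea [4]. Using a positive integrand to show that an integer is nonzero is familiar from irrationality proofs such as Niven's [5]. No result from these papers is assumed.

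## 2. Algebraic preliminaries

By the chain rule, the Hessian of $F$ is
$$F_{xx}F_{yy}-F_{xy}^2=-r^2(r-1)^2j^2(uv)^{r-2}.$$
It has integer coefficients, so its squarefree part $uv$ is proportional to a rational form. Write $uv=\chi Q$ with $Q\in\mathbb Z[x,y]$ primitive. Since $uv$ has discriminant $j^2$, the number $d=j/\chi$ satisfies $d^2=D$. In particular $|d|\ge1$. Neither $D$ nor $|j|$ depends on the choice of $u,v$, or changes when $F$ is replaced by $-F$.

The form $Q^{r-2}$ is primitive by Gauss's lemma. Hence $r^2(r-1)^2j^2\chi^{r-2}$ is a nonzero integer, and so
$$|d|^{r-2}\le r^2(r-1)^2|j|^r. \tag{1}$$

The integral form $G=F_xQ_y-F_yQ_x$ equals $rd(u^r+v^r)$, again by the chain rule. Therefore
$$2rd\,u^r=G+rdF,\qquad 2rd\,v^r=G-rdF. \tag{2}$$

Given points $p,p'\in\mathbb Z^2$, we use unprimed letters for values at $p$ and primed letters for values at $p'$.

**Lemma 2.** *If $P\in\mathbb Z[X,Y]$ is homogeneous of degree $n$, then*
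$$(2rd)^n\big(uv'P(u^r,v^r)-vu'P(v^r,u^r)\big)\in j\mathbb Z.$$

*Proof.* Consider the integers $B=Q(p+p')-Q(p)-Q(p')$ and $E=\det(p,p')$. We have $uv'+vu'=\chi B$ and $uv'-vu'=\chi dE$. By (2), the number in question equals $\frac{\chi}{2}\big(\phi(d)-\phi(-d)\big)$, where
$$\phi(s)=(B+sE)\,P(G+rsF,\ G-rsF)\in\mathbb Z[s].$$
Since $d^2\in\mathbb Z$, we have $\phi(d)-\phi(-d)\in2d\mathbb Z$. Finally, $\chi d=j$. ∎

## 3. Classes and the gap principle

For a solution $p$ put
$$Z=\max(|u|,|v|),\qquad t=Z^r/|F(p)|.$$
Then $Z^r\le ht$. Taking $r$-th powers shows that, for two solutions and any $M>0$,
$$|j|\le\frac{2ZZ'}{M}\quad\Longrightarrow\quad tt'\ge TM^r. \tag{3}$$
Distinct solutions have $\det(p,p')\ne0$, so $|j|\le|uv'-vu'|\le2ZZ'$. Thus
$$tt'\ge T\qquad\text{for any two distinct solutions.} \tag{4}$$

We next cover the solutions by $\kappa$ *classes*, unless $\kappa=0$.

If $D<0$, then $d$ is purely imaginary, and (2) gives $|u|=|v|$ at real points. For each $r$-th root of unity $\omega$, the solutions with $|\arg(\omega v/u)|\le\pi/r$ form a class.

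If $D>0$, then $u^r$ and $v^r$ have real coefficients by (2). So each is, up to sign, the $r$-th power of a real linear form. If $F$ is definite, then $|F|=|u|^r+|v|^r$, and every solution has $t\le1$. Otherwise we may choose $u,v$ real. For odd $r$, all solutions then form one class, and we put $\omega=1$. For even $r$ there are two classes, given by $\omega uv\ge0$ with $\omega=\pm1$.

When working in a given class we replace $v$ by $\omega v$. This does not change $F$, $Z$ or $t$, so we may assume $\omega=1$.

Call $z\in\mathbb C$ *admissible* if either $0<z<1$, or $z=e^{i\theta}$ with $0<|\theta|\le\pi/r$. Powers of $z$ are defined by the principal logarithm. The function $\lambda\mapsto|1-z^{r\lambda}|$ equals $1-z^{r\lambda}$ or $2\sin(r\lambda|\theta|/2)$ on $[0,1]$. It is increasing and concave there, so
$$\lambda|1-z^r|\le|1-z^{r\lambda}|\le|1-z^r|\qquad(0\le\lambda\le1). \tag{5}$$

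Take a solution in the class with $t>1$. Let $z$ be one of $v/u$ and $u/v$, chosen with $|z|\le1$. Then $|1-z^r|=1/t$ and $z$ is admissible. (When $D>0$, note that $t>1$ forces $z^r>0$.) Taking $\lambda=1/r$ in (5) gives
$$|u-v|\le Z/t. \tag{6}$$

**Lemma 3.** *Distinct solutions in one class with $t\le t'$ satisfy $t'\ge T\max(1,t)^{r-1}$.*

*Proof.* If $t\le1$, use (4). If $t>1$, then (6) gives
$$|j|\le|uv'-vu'|=|(u-v)v'-v(u'-v')|\le2ZZ'/t,$$
and we apply (3) with $M=t$. ∎

## 4. An integral

Write $e_k=rk+1$. For $n\ge1$ define
$$P_n(X,Y)=\sum_{a,b=0}^n(-1)^{a+b}\binom na\binom nb\frac{X^{n-b}Y^b}{e_{a-b}}$$
and
$$c_n=\frac{|e_{-n}e_{-n+1}\cdots e_n|}{n!^2}=\prod_{k=1}^n\Big(r^2-\frac1{k^2}\Big).$$
Clearly $0<c_n\le r^{2n}$. Also $|P_n(X,Y)|\le4^n$ when $|X|,|Y|\le1$.

**Lemma 4.** *The form $c_nP_n$ has integer coefficients.*

*Proof.* Carry out the sum over $a$ using the partial fraction expansion
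$$\sum_{a=0}^n\binom na\frac{(-1)^a}{s+a}=\frac{n!}{s(s+1)\cdots(s+n)}$$
at $s=1/r-b$. The coefficient of $X^{n-b}Y^b$ in $c_nP_n$ is then
$$\pm c_n\binom nb\frac{n!\,r^n}{e_{-b}\cdots e_{n-b}}=\pm\frac{r^b\,e_{n-b+1}\cdots e_n}{b!}\cdot\frac{r^{n-b}\,e_{-n}\cdots e_{-b-1}}{(n-b)!}.$$
Each factor on the right is $r^k/k!$ times a product of $k$ consecutive terms $e_i$, for some $k\ge0$. Such a number is an integer. Indeed, a prime $\ell\mid r$ divides $k!$ at most $k$ times. For a prime $\ell\nmid r$ and each $\nu\ge1$, at least $\lfloor k/\ell^\nu\rfloor$ of the $k$ terms are divisible by $\ell^\nu$, which accounts for the full power of $\ell$ in $k!$. ∎

**Lemma 5.** *Let $z$ be admissible, with $|1-z^r|=1/t\le1/2$. Then the number $I_n=P_n(1,z^r)-zP_n(z^r,1)$ satisfies*
$$\frac1{2rt\,(6t^2)^n}\le|I_n|\le\frac1{t^{2n+1}}.$$

*Proof.* Let $g(\lambda)=(1-z^{r\lambda})(1-z^{r(1-\lambda)})$. Expanding $g^n$ by the binomial theorem and integrating term by term gives
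$$-\log z\int_0^1g(\lambda)^nz^\lambda\,d\lambda=\sum_{a,b=0}^n(-1)^{a+b}\binom na\binom nb\frac{z^{rb}-z^{ra+1}}{e_{a-b}}=I_n.$$
For the last equality, replace $(a,b)$ by $(n-b,n-a)$ in the terms containing $z^{ra+1}$.

The argument of $g$ is constant on $(0,1)$. This is clear for real $z$, and for $z=e^{i\theta}$ we have
$$g(\lambda)=-4e^{ir\theta/2}\sin\frac{r\theta\lambda}2\,\sin\frac{r\theta(1-\lambda)}2.$$
Consequently
$$|I_n|=|\log z|\cdot\Big|\int_0^1|g(\lambda)|^nz^\lambda\,d\lambda\Big|.$$
We estimate the three factors.

- The number $r|\log z|$ equals $-\log(1-1/t)$ or $2\arcsin(1/(2t))$. So it lies between $1/t$ and $2/t$.
- By (5), $\lambda(1-\lambda)t^{-2}\le|g(\lambda)|\le t^{-2}$.
- We have $|z^\lambda|\le1$. Also $\operatorname{Re}z^\lambda\ge1/2$, since $|1-z^\lambda|\le1/t$ by (5).

The upper bound follows at once. For the lower bound, take the real part of the integral and use Jensen's inequality:
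$$\int_0^1\big(\lambda(1-\lambda)\big)^n\,d\lambda\ge\Big(\int_0^1\lambda(1-\lambda)\,d\lambda\Big)^n=6^{-n}.\qquad∎$$

## 5. A class contains at most one large solution

**Proposition 6.** *Assume $T\ge1$ and put $K=2r^3h|d|$. If $p,p'$ are distinct solutions in one class with $t\le t'$, then $t^{r-2}<24K^r$.*

*Proof.* Suppose that $t^{r-2}\ge24K^r$. Then $t\ge K\ge2r^3>48r$. Since $r\ge5$, we get
$$Tt^{r-1}>48rt^3,\qquad (t/K)^r\ge24t^2. \tag{7}$$
After exchanging $u$ and $v$ if necessary, which replaces $F$ by $-F$, we may assume $|u|=Z$ at $p$. Then Lemma 5 applies to $z=v/u$.

We prove by induction that
$$t'>2rt\,(24t^2)^n\qquad\text{for every }n\ge1, \tag{8}$$
which is absurd. The case $n=1$ follows from Lemma 3 and (7).

Assume (8) for some $n$, and put
$$\Lambda=v'P_n(1,z^r)-u'zP_n(z^r,1).$$
We can write $\Lambda$ in two ways:
$$\Lambda=u'I_n+(v'-u')P_n(1,z^r)=v'I_n+(v'-u')zP_n(z^r,1).$$
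Choose the one whose first term has modulus $Z'|I_n|$. By (6), its second term has modulus at most $4^nZ'/t'$. By (8) and the lower bound in Lemma 5, this is strictly less than $Z'|I_n|$. Hence
$$0<|\Lambda|<2Z'|I_n|\le2Z't^{-2n-1}.$$

Lemma 2, applied to the integral form $c_nP_n$, says that $c_n(2rd)^nu^{rn+1}\Lambda\in j\mathbb Z$. This number is nonzero, and $Z^r\le ht$, so
$$|j|\le(2r^3|d|)^nZ^{rn+1}\cdot2Z't^{-2n-1}\le\frac{2ZZ'}{t\,(t/K)^n}.$$
Now (3) and (7) give
$$t'\ge Tt^{r-1}(t/K)^{rn}>48rt^3(24t^2)^n=2rt\,(24t^2)^{n+1}.$$
This is (8) for $n+1$. ∎

## 6. Proof of Theorem 1

In both hypotheses the exponent of $T$ is positive, so $T>1$. If $\kappa=0$, every solution has $t\le1$, and (4) gives $N_F(h)\le1$. Assume now that $\kappa\ge1$.

We have $24\cdot2^r\le r^r$ and $r^2(r-1)^22^r\le r^{2r-4}$. The second inequality reads $12800\le15625$ for $r=5$, and follows from $2^r\le r^{r/2}\le r^{2r-8}$ for $r\ge6$. Thus $24K^r\le(r^4h|d|)^r$, and (1) gives $|d|^{r-2}\le r^{2r-4}h^2T$.

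By Proposition 6, distinct solutions in one class with $t\le t'$ therefore satisfy
$$t^{(r-2)^2}<(r^4h)^{r(r-2)}\big(r^{2r-4}h^2T\big)^r=CT^r. \tag{9}$$

**(a)** Suppose that a class contains $m+1$ solutions, ordered so that $t_1\le\dots\le t_{m+1}$. Lemma 3 gives $t_2\ge T$ and $t_{i+1}\ge Tt_i^{r-1}$. Hence
$$t_m^{\,r-2}\ge T^{(r-1)^{m-1}-1}.$$
Applying (9) to the last two solutions gives $T^{(r-2)(r-1)^{m-1}-2r+2}<C$, contrary to the hypothesis. So each of the $\kappa$ classes contains at most $m$ solutions.

**(b)** By (4), at most one solution has $t<T^{1/2}$. If a class contained two solutions with $t\ge T^{1/2}$, then (9) would give $T^{(r-2)^2-2r}<C^2$, contrary to the hypothesis. Hence $N_F(h)\le\kappa+1$. ∎

## 7. The theorems of Akhtari, Saradha and Sharma

**Theorem A.** Put $R=(r-1)^{m-1}$. For $m\ge3$ we have $R-2r-1\ge r(r-4)>0$. So the hypothesis of Theorem A gives $T>1$ and
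$$T^{(r-2)R-2r+2}\ge T^{R-2r-1}\ge r^{7r^2}h^{r^2+r+2}\ge C.$$
Theorem 1(a) now gives $N_F(h)\le\max(1,m\kappa)$.

For $m=3$ we get more. Raising the hypothesis to the power $(r-1)/r$ gives
$$T^{(r-1)(r-4)}\ge r^{7r(r-1)}h^{(r^3+r-2)/r}\ge C,$$
which is the hypothesis of Theorem 1(a) with $m=2$. So the bounds $3r,6,3,1$ of [1, Corollary 1.5] improve to $2r,4,2,1$.

**Theorem B.** Its hypothesis gives $T>1$. For $r\ge6$ we have
$$r(r^2-6r+4)-(r-2)(r^2-5r-2)=r^2-4r-4>0.$$
Also $4(r^2-r+2)\ge3r^2$ and $(r-2)/r\ge2/3$. Therefore
$$T^{r^2-6r+4}\ge\big(T^{r^2-5r-2}\big)^{(r-2)/r}\ge r^{13r(r-2)}h^{2r^2}\ge C^2.$$
Theorem 1(b) gives $N_F(h)\le\kappa+1\le2\kappa+1$.

**Binomial forms.** Let $a,b,c$ be positive integers with
$$ab\ge2^rr^{7r/(r-4)}c^{\,2+(r^2+r+2)/(r(r-4))}.$$
For $F=ax^r-by^r$ and $h=c$ we have $D=1$ and $T=ab/(2^rc^2)$. The displayed condition is the hypothesis of Theorem A with $m=3$, so $N_F(c)\le2\kappa$. For even $r$, each positive solution $(x,y)$ comes with a second solution $(-x,y)$. Hence $0<|ax^r-by^r|\le c$ has at most two solutions in coprime positive integers. This proves [1, Theorem 1.1] with $2$ in place of $3$.

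**Sharpness.** Take $h=1$ and a large integer $k$. The form $x^r-(k^r-1)y^r$ has the solutions $(1,0)$ and $(k,1)$, and also $(-k,1)$ when $r$ is even. For even $r$, the definite form $x^r+ky^r$ has the solution $(1,0)$. In both families $T\to\infty$ as $k\to\infty$. So the bound $\kappa+1$ of Theorem 1(b) is attained in each of the three cases with $D>0$.

## References

1. S. Akhtari, N. Saradha and D. Sharma, *Thue's inequalities and the hypergeometric method*, Ramanujan J. 45 (2018); arXiv:1603.03340. Theorem numbers refer to the arXiv version.
2. M. A. Bennett, *On the representation of unity by binary cubic forms*, Trans. Amer. Math. Soc. 353 (2001), 1507–1534.
3. C. Dethier, *Diagonalizable quartic Thue equations with negative discriminant*, arXiv:1811.05523.
4. J.-H. Evertse, *On the representation of integers by binary cubic forms of positive discriminant*, Invent. Math. 73 (1983), 117–138.
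5. I. Niven, *A simple proof that π is irrational*, Bull. Amer. Math. Soc. 53 (1947), 509.
6. N. Saradha and D. Sharma, *Diagonalizable Thue equations: revisited* (cited from memory).
7. C. L. Siegel, *Die Gleichung $ax^n-by^n=c$*, Math. Ann. 114 (1937), 57–68.
8. C. L. Siegel, *Einige Erläuterungen zu Thues Untersuchungen über Annäherungswerte algebraischer Zahlen und diophantische Gleichungen*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II (1970), 169–195.
9. A. Thue, *Berechnung aller Lösungen gewisser Gleichungen von der Form $ax^r-by^r=f$*, Vid.-Selsk. Skrifter I, Mat.-Naturv. Kl., Kristiania (1918), no. 4.
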